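\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\E}{\mathbb E}

\title{Almost Exact Fair Shares in Both Worlds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider lotteries over allocations of indivisible goods to $n$ agents
with additive valuations. We prove that some lottery gives every agent a
$1-o(1)$ fraction of her maximin share (MMS) in every outcome, and a
$1-\widetilde O(1/n)$ fraction of her proportional share in expectation.
Thus, with many agents, the standard ex-post and ex-ante shares can be
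approached simultaneously, with no agent left out. The loss in expectation
is optimal up to logarithmic factors: for every $n\ge3$, guaranteeing more
than $62/63$ of the MMS in every outcome can force a relative loss of
$1/(55n)$. In particular, exact ex-ante proportionality keeps the MMS
guarantee bounded away from one for all such $n$. The same holds for
approximate ex-ante envy-freeness and for approximate truthfulness.
\end{abstract}

\section{Introduction}

When $n$ agents have equal claims to a set of indivisible goods, what each
of them can ask for depends on when fairness is assessed. Before a lottery
is drawn, she can ask for her proportional share, namely $1/n$ of her value
for everything. After the draw this may be unattainable, and the usual
benchmark is the maximin share (MMS) of Budish~\cite{budish}: the largest
value that all $n$ parts of a partition can have for her.

Giving all agents their full MMS is sometimes impossible~\cite{kpw}. Recent
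work shows that the obstruction fades as the population grows. Ezra and
Garbuz~\cite{eg} prove that every agent can receive the share defined by
partitions into $n+O(\sqrt{n\log n})$ parts, and Feige and
Grinberg~\cite{fg-ordinal} lower the number of parts to $n+O(\log^2n)$.
Feige and Grinberg~\cite{fg-large} also prove that every agent can receive
a $1-o(1)$ fraction of her original MMS. These results do not address
proportionality in expectation. The proportional share can be arbitrarily
larger than the MMS, and it can be nearly twice the MMS even when no single
good exceeds it.

\paragraph{Best-of-both-worlds fairness.}
Babaioff, Ezra, and Feige~\cite{bef} construct a lottery that is
proportional in expectation and always gives every agent half of her MMS.
They ask how far the fraction one half can be raised. For three agents,
Babaioff and Frosh~\cite{bf-few} raise it to $9/10$.

Ezra and Garbuz~\cite{eg} take up the question for many agents, and obtain
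two lotteries that are proportional in expectation. In the first, each
agent receives her MMS with probability $1-\widetilde O(n^{-1/3})$, but may
otherwise receive nothing. In the second, each agent always receives the
share defined by $n+\widetilde O(n^{2/3})$ parts, but this share can be
zero while her MMS is positive. Neither lottery promises a positive
fraction of the MMS in every outcome. Can one lottery approach both shares,
for all agents at once? If so, how much must be given up in expectation?
We answer the first question affirmatively, and the second up to
logarithmic factors.

\subsection{Model}

There is a set $N$ of $n$ agents and a set $M$ of $m$ goods. Agent $i$ has
values $v_i(g)\ge0$, and $v_i(B)=\sum_{g\in B}v_i(g)$ for $B\subseteq M$.
We write $[r]=\{1,\ldots,r\}$ and $x^+=\max\{x,0\}$, and $(z,r]$ denotes
an interval of integers.

\paragraph{Allocations.}
An \emph{allocation} $A=(A_i)_{i\in N}$ consists of disjoint subsets of
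$M$. Goods may be left over, since handing them out harms no one. A
\emph{randomized allocation}, or lottery, is a distribution over
allocations. It is \emph{ex-ante proportional} if
$\E[v_i(A_i)]\ge v_i(M)/n$ for all $i$.

\paragraph{The Maximin Share.}
Agent $i$'s maximin share is
\[
 \MMS_i=\max_{(B_1,\ldots,B_n)}\ \min_{k\in[n]}v_i(B_k),
\]
where the maximum ranges over partitions of $M$ into $n$ possibly empty
bundles. Note that $\MMS_i\le v_i(M)/n$. An allocation is
\emph{$\rho$-MMS} if $v_i(A_i)\ge\rho\MMS_i$ for all $i$.

\subsection{Our Contribution}

Our main theorem attains both shares up to arbitrarily small errors.

\begin{theorem}[Almost MMS and almost proportionality]\label{thm:main}
For every $0<\varepsilon\le1/2$ there are constants $n_\varepsilon$ and
$C_\varepsilon$ such that every instance with $n\ge n_\varepsilon$ agents
has a randomized allocation $A$ satisfying, for every $i\in N$,
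\[
 \E[v_i(A_i)]\ge\Bigl(1-\frac{C_\varepsilon\log^4n}{n}\Bigr)\frac{v_i(M)}n,
 \qquad
 v_i(A_i)\ge(1-\varepsilon)\MMS_i\quad\text{in every outcome}.
\]
\end{theorem}

There is no restriction on the number of goods or on their values. Letting
$\varepsilon$ tend to zero slowly enough that $n_\varepsilon\le n$ and
$C_\varepsilon\le\log n$ gives the following.

\begin{corollary}
Every instance has a distribution over $(1-o(1))$-MMS allocations under
which each agent's expected value is at least
$(1-O(\log^5n/n))\,v_i(M)/n$. Both error terms depend only on $n$.
\end{corollary}

Section~\ref{sec:chores} derives a counterpart for chores.

\paragraph{Hardness.}
The ex-ante guarantee of Theorem~\ref{thm:main} cannot be made exact, and
proportionality cannot be replaced in it by envy-freeness.

\begin{theorem}[Limits for every number of agents]\label{thm:hard}
Let $n\ge3$ and $\rho>62/63$. There is an instance with $n$ agents and $3n$
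goods for which the following hold.
\begin{enumerate}
\item[(a)] Under every distribution over $\rho$-MMS allocations, some agent
$i$ has $\E[v_i(A_i)]\le(1-\frac1{55n})\,v_i(M)/n$.
\item[(b)] Every ex-ante proportional randomized allocation is $\rho$-MMS
with probability at most $54/55$.
\item[(c)] Under every distribution over $\rho$-MMS allocations, some agents
$i,j$ have $\E[v_i(A_i)]\le\frac{54}{55}\E[v_i(A_j)]$.
\end{enumerate}
Moreover, if a randomized mechanism for $n$ agents always outputs an
allocation that is $\rho$-MMS for the reported valuations, then at some
profile an agent can multiply her expected value by at least $55/54$ by
misreporting.
\end{theorem}

For every fixed $\rho\in(62/63,1)$, the optimal relative loss in
expectation therefore lies between $\Omega(1/n)$ and $O(\log^4n/n)$.
Allowing this small loss lets the attainable fraction of the MMS tend to
one, whereas exact proportionality keeps it at most $62/63$. Part~(b) shows
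that the individual success probability in~\cite{eg} cannot be turned into
a simultaneous one, even for $0.99$-MMS.

\paragraph{Proof overview.}
Goods worth more than a proportional share are first handed out by raffles.
By the minimax theorem, it then suffices to find, for any given weights on
the agents, one almost-MMS allocation of nearly proportional weighted
value. We let the agents draw bundles from their own MMS partitions,
correlating the draws so that they nearly fit together, and we repair the
result by changing the bundles of $O(\log^4n)$ agents.

The difficulty is that the repair may cost only $O(\log^4n)$ average shares
of weighted value. Rounding all values is too expensive, and so is changing
the bundle of a single agent of very large weight. We make room for the
repair by moving the goods of one group of agents only polylogarithmically
many places down the ranking. We protect agents of large weight by letting
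them draw from the partitions of agents of small weight. The repair can
then almost always act on an agent of small weight instead.

\subsection{Additional Related Work}

\paragraph{Multiplicative MMS approximation.}
For every $n$ there are $7/9$-MMS allocations~\cite{hz}, while no fraction
above $39/40$ can be guaranteed for three agents~\cite{fst}, and none above
$20/21$ for four~\cite{eg-hard}. For large $n$, the worst-case shortfall is
$O(\log\log n/\sqrt{\log n})$~\cite{fg-large} and
$\Omega(1/\log n)$~\cite{fg-hard}. The latter paper also reports an
independent proof, covering chores as well, that the shortfall tends to
zero. Theorem~\ref{thm:main} strengthens this convergence statement, but we
do not claim a comparable rate for $\varepsilon$.

\paragraph{Other guarantees for lotteries.}
Akrami et al.~\cite{agst} combine $3/4$ of the MMS in every outcome with
more than $0.825$ of the MMS in expectation. Aziz et al.~\cite{afsv}
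combine ex-ante envy-freeness with ex-post envy-freeness up to one good.
Truthful-in-expectation mechanisms with ex-post MMS guarantees are studied
in~\cite{bfm,mtw}, and~\cite{mtw} obtains a constant fraction together with
ex-ante envy-freeness. Limitations of such mechanisms are the subject
of~\cite{bf-truth}. We record the last statement of Theorem~\ref{thm:hard}
as a by-product of our instance and claim no priority for it.

\paragraph{Proof ingredients.}
From~\cite{eg} we take the joint-sampling lemma stated below, which rests
on the method of Beck and Fiala~\cite{beck}, and the idea of an evenly
spaced reserve. Several elements of Section~\ref{sec:weighted} appear in
the deterministic proofs of Feige and Grinberg~\cite{fg-ordinal,fg-large}:
the case distinction by the total value of small goods, breakpoints and
intervals free of them, a large group of similar agents that absorbs the
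repair, the averaging argument of Claim~\ref{cl:liked}, and the use of
Dickson's lemma to enlarge a packing. What we add is the control of
expected values: the treatment of agents of large weight, the short
postponement, a repair that works with prescribed marginals, and the
raffles of Section~\ref{sec:bobw}. Our hard instance
follows~\cite{kpw,fst,fg-hard} in perturbing a valuation that has two kinds
of perfect partitions.

\subsection{Preliminaries}

\paragraph{Ordered goods.}
An instance is \emph{ordered} if $M=[m]$ and
$v_i(1)\ge\cdots\ge v_i(m)$ for every $i$. We then call goods \emph{ranks}
and put $v_i(r)=0$ for $r>m$. Sorting each agent's values preserves
$v_i(M)$ and $\MMS_i$, and every allocation for the sorted values yields an
allocation of the original goods that is at least as valuable to every
agent~\cite{bl,bk}. Applying this to each outcome, we may assume that
instances are ordered. We may also add goods of value zero.

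To \emph{deal} a set of ranks into $k$ parts means to assign its ranks in
increasing order to parts $1,\ldots,k,1,\ldots,k,\ldots$. For every agent,
the values of any two parts differ by at most her value for the first rank
dealt.

\paragraph{Normalized instances.}
An instance is \emph{normalized} if $v_i(M)=n$ and $v_i(g)\le1$ for all $i$
and $g$.

\begin{lemma}[Balanced partitions]\label{lem:balanced}
In a normalized instance, $1/2\le\MMS_i\le1$, and $M$ has a partition into
$n$ bundles whose values for $i$ lie in $[\MMS_i,2]$.
\end{lemma}
\begin{proof}
Among the partitions attaining $\MMS_i$, take one that minimizes the sum of
the squared values. If $g$ has positive value and lies in bundle $B$, then
$v_i(B)-v_i(g)\le\MMS_i$, as otherwise we could move $g$ to a poorest
bundle. So a bundle with at least two goods of positive value is worth at
most $2\MMS_i\le2$, and any other bundle is worth at most $1$. If
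$\MMS_i<1/2$, the total would be less than $n$.
\end{proof}

\begin{lemma}[Joint sampling {\cite[Section~2.4]{eg}}]\label{lem:joint}
Suppose that each of finitely many agents has a distribution on a finite
set of choices, and that each choice carries a vector in $\mathbb R^s$ of
$\ell_1$-norm at most $\xi$. The choices can be sampled jointly, with each
agent keeping her distribution, so that in every outcome each coordinate of
the sum of the chosen vectors is within $2\xi$ of its expectation.
\end{lemma}

\section{Building Allocations from Requests}\label{sec:tools}

In this section the instance is ordered, and $L=1+\lceil\log_2m\rceil$.

\subsection{Realizing Requests}

A \emph{request} $X$ is a multiset of ranks, called its \emph{entries}.
Let $X(r)$ be the number of entries that are at most $r$, and let $v_i(X)$
be their total value over all ranks, with multiplicity. Summation by parts
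gives
\begin{equation}\label{eq:parts}
 v_i(X)=\sum_{r=1}^mX(r)\bigl(v_i(r)-v_i(r+1)\bigr).
\end{equation}
Requests $(X_i)_{i\in N}$ are \emph{feasible} if $\sum_iX_i(r)\le r$ for
every $r\in[m]$.

\begin{lemma}\label{lem:realize}
For feasible requests there is an allocation with $v_i(A_i)\ge v_i(X_i)$
for all $i$.
\end{lemma}
\begin{proof}
List all entries of all requests in nondecreasing order. By feasibility,
the $k$th entry is at least $k$. Give good $k$ to its owner.
\end{proof}

\subsection{Joint Sampling of Prefix Counts}

\begin{lemma}\label{lem:prefix}
Suppose that each choice in Lemma~\ref{lem:joint} carries, instead of a
vector, nondecreasing functions $\phi_j:[m]\to\mathbb R_{\ge0}$, indexed by
a common finite set, with $\sum_j\phi_j(m)\le J$. The choices can be
sampled jointly, with each agent keeping her distribution, so that in every
outcome and for all $j,r$, the sum of $\phi_j(r)$ over the agents is within
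$2JL^2$ of its expectation.
\end{lemma}
\begin{proof}
Put $\phi_j(0)=0$. Give each choice the vector of increments of its
functions over the dyadic intervals contained in $[m]$. A rank lies in at
most $L$ of these intervals, so the vector has norm at most $JL$. Apply
Lemma~\ref{lem:joint}, and write $[r]$ as a disjoint union of at most $L$
dyadic intervals.
\end{proof}

Constant functions are allowed, so the lemma can also control the number of
agents whose choice has a given property.

\subsection{Enlarging a Packing by Few Exchanges}

The next lemma is an application of Graver's decomposition~\cite{graver}.

\begin{lemma}\label{lem:exchange}
For all positive integers $d,s$ there is an integer $\kappa\ge1$ with the
following property. Let $x,y$ be finite multisets of vectors in
$\{0,\ldots,s\}^d$, with $|x|\le|y|$, whose sums are both at most
$u\in\mathbb Z^d$ coordinatewise. By deleting at most $\kappa(|y|-|x|)$
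members of $x$ and adding at most $\kappa(|y|-|x|)$ vectors that occur in
$y$, we can obtain a multiset of size $|y|$ with sum at most $u$.
\end{lemma}
\begin{proof}
Identify multisets with their multiplicity vectors, and let $W$ be the
matrix whose columns are the members of $\{0,\ldots,s\}^d$. The vectors
$\bar x=(x,u-Wx)$ and $\bar y=(y,u-Wy)$ are nonnegative, and their
difference lies in the lattice of integer vectors $(a,a')$ with $Wa+a'=0$.
Write $f\sqsubseteq f'$ if each coordinate of $f$ lies between zero and the
corresponding coordinate of $f'$. Every subset of $\mathbb Z_{\ge0}^k$ has
finitely many coordinatewise minimal elements (Dickson's
lemma~\cite{dickson}). Applied in each orthant, this shows that the lattice
has finitely many $\sqsubseteq$-minimal nonzero elements. Let $\kappa$ be
their largest $\ell_1$-norm.

By repeatedly subtracting minimal elements, write $\bar y-\bar x$ as a sum
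of minimal elements $f\sqsubseteq\bar y-\bar x$. Adding any subcollection
of the summands to $\bar x$ gives a vector that lies coordinatewise between
$\bar x$ and $\bar y$. It therefore describes a multiset with sum at most
$u$, in which only vectors occurring in $y$ have gained multiplicity. Each
summand changes the size by an integer, and these changes total $|y|-|x|$.
Hence some collection of at most $|y|-|x|$ summands raises the size to at
least $|y|$. Apply these summands and cancel any surplus additions.
\end{proof}

\section{An Allocation of High Weighted Value}\label{sec:weighted}

Fix an integer $q\ge16$. In this section and the next, constants hidden in
$O(\cdot)$ depend only on $q$, and $n$ is sufficiently large in terms
of $q$.

\begin{proposition}\label{prop:weighted}
Consider an ordered normalized instance with $m=n^4+n^2$ goods, and weights
$\omega_i\ge0$ with $\sum_i\omega_i=n$. There is an allocation with
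\[
 v_i(A_i)\ge\MMS_i-\frac{16}q\quad(i\in N),
 \qquad \sum_{i\in N}\omega_iv_i(A_i)\ge n-O(L^4).
\]
\end{proposition}

We construct random feasible requests that satisfy the first inequality
always and the second in expectation. The proposition follows by applying
Lemma~\ref{lem:realize} to the best outcome.

For each agent $i$, fix a partition $B_{i1},\ldots,B_{in}$ as in
Lemma~\ref{lem:balanced}. A good is \emph{large} for $i$ if $v_i(g)>1/q$,
and \emph{small} otherwise. Her large goods form a prefix $[\ell_i]$ with
$\ell_i\le qn$, and each $B_{ik}$ contains at most $2q$ of them. Let
$\sigma_i=v_i(M\setminus[\ell_i])$. Call $i$ \emph{heavy} if
$\omega_i>6q^3$, and \emph{ordinary} otherwise. The set $H$ of heavy agents
has size at most $n/(6q^3)$. Finally, put $D=124qL^4$.

\subsection{When Small Goods Are Plentiful}

Suppose first that $\sum_{i\notin H}\sigma_i\ge Dn$.

\begin{claim}[Extra bundles]\label{cl:extra}
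For every agent $i$ and integer $0\le e\le\sigma_i/(4q)$, there is a
partition of $M$ into $n+e$ bundles whose values for $i$ lie in
$[\MMS_i-2/q,\,2]$.
\end{claim}
\begin{proof}
From each $B_{ik}$, remove small goods until value at least $1/q$ has been
removed or none is left. If its small goods are worth $y\le2$, the removed
value lies between $y/(2q)$ and $2/q$. The removed goods are thus worth at
least $\sigma_i/(2q)\ge2e$. Greedily form $e$ bundles with values in
$[1,2]$ from them, and put the unused goods back.
\end{proof}

Since $\sum_{i\notin H}\lfloor\sigma_i/(4q)\rfloor\ge(31L^4-1)n$, we can
choose integers $0\le e_i\le\sigma_i/(4q)$, zero for heavy agents, with sum
$30L^4n$. Let $X_i$ be a uniformly random bundle of the partition from
Claim~\ref{cl:extra} with $e=e_i$. As $e_i\le n$, we have
$1/(n+e_i)\le1/n-e_i/(2n^2)$. Hence
\[
 \sum_i\E[X_i(r)]\le\Bigl(1-\frac{15L^4}n\Bigr)r,
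 \qquad
 \sum_i\omega_i\E[v_i(X_i)]\ge\sum_i\omega_i\Bigl(1-\frac{e_i}n\Bigr)
 \ge n-O(L^4).
\]
Sample the bundles by Lemma~\ref{lem:prefix}, using the functions
$\min\{X_i(r),2^j\}/2^j$ for $j\in[L]$. The error bound is $2L^3$.

For each $j\in\{0,\ldots,L-1\}$, consider the agents who drew at least
$2^j$ goods. Mark the $4L^3+1$ of them whose $2^j$th good has the smallest
rank, or all of them if there are fewer. At most $5L^4$ agents are marked
in total.

\begin{claim}\label{cl:unmarked}
For every $r$, the sum of $X_i(r)$ over the unmarked agents is either zero
or at most $(1-15L^4/n)r-1$.
\end{claim}
\begin{proof}
Suppose that the largest term of the sum lies in $[2^j,2^{j+1})$. Then
$4L^3+1$ agents were marked for this $j$, and each has $X_i(r)\ge2^j$. The
sum is therefore at most
\[
 \sum_{i\in N}\min\{X_i(r),2^{j+1}\}-(4L^3+1)2^j
 \le\Bigl(1-\frac{15L^4}n\Bigr)r+2^{j+1}\cdot2L^3-(4L^3+1)2^j.\qedhere
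\]
\end{proof}

Let the \emph{reserve} $Y$ be the set of ranks with
$Y(r)=\lceil15L^4r/n\rceil$ for every $r$. By~\eqref{eq:parts}, it is worth
at least $15L^4$ to every agent. Deal it into $5L^4$ parts, each worth at
least $2$ to every agent. Unmarked agents request their drawn bundles, and
marked agents request distinct parts of the reserve. These requests are
feasible by Claim~\ref{cl:unmarked}, and each is worth at least as much as
its owner's drawn bundle. This proves Proposition~\ref{prop:weighted} in
the present case.

\subsection{The Draws When Small Goods Are Scarce}

For the rest of the section, assume that $\sum_{i\notin H}\sigma_i<Dn$.
Define the $k$th \emph{option} of agent $i$ by
\[
 Q_{ik}=(B_{ik}\cap[\ell_i])\cup
 \{g\in M:g>\ell_i,\ g\equiv k\ (\mathrm{mod}\ n)\}.
\]
Her $n$ options partition $M$, and each contains at most $4q$ goods of
$[2qn]$. We distinguish options by their indices $(i,k)$. An agent
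\emph{likes} an option if it is worth at least $1-1/q$ to her.

\begin{claim}[Many options are liked]\label{cl:liked}
Every option is worth at most $3q$ to every agent. For all $i,j\in N$, the
fraction $p_{ji}$ of the options of $i$ that $j$ likes is at least
$1/(3q^2)$.
\end{claim}
\begin{proof}
The first set in the definition of $Q_{ik}$ has at most $2q$ goods. The
second arises from dealing $M\setminus[\ell_i]$ into $n$ parts, so it is
worth at most $2$. The options of $i$ have average value $1$ for $j$, and
hence $1\le1-1/q+3qp_{ji}$.
\end{proof}

Call $i$ a \emph{candidate} if $\omega_i\le q$ and $\sigma_i\le qD$. All
but at most $2n/q$ agents are candidates. The $\lceil n/q\rceil$ candidates
with the largest $\ell_i$ are the \emph{donors}. Denote their set by $N_0$,
and let $\ell^*=\min_{a\in N_0}\ell_a$. At least $(1-4/q)n$ candidates are
not donors, and all of these have $\ell_i\le\ell^*$.

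Each agent draws one option, with the following distribution.
\begin{itemize}
\item A heavy agent picks a uniformly random donor, and then a uniformly
random option of that donor among those she likes. Let $\theta_{ak}$ be the
expected number of heavy agents who draw $Q_{ak}$. For every donor $a$, we
have $\sum_k\theta_{ak}=\alpha$, where $\alpha=|H|/|N_0|\le1/(6q^2)$.
\item A donor $a$ draws $Q_{ak}$ with probability
$(1+\alpha)/n-\theta_{ak}$.
\item Every other agent draws one of her own options uniformly.
\end{itemize}
The \emph{nominal value} of a heavy agent is her value for the option she
draws. The nominal value of an ordinary agent $i$ who draws $Q_{ik}$ is
$v_i(B_{ik})$.

\begin{claim}[Properties of the draws]\label{cl:draws}
An ordinary agent draws each of her options with probability between
$1/(2n)$ and $2/n$. For each good, the expected number of agents whose
drawn option contains it is one. The expected weighted sum of the nominal
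values is at least $n$.
\end{claim}
\begin{proof}
Claim~\ref{cl:liked} gives $\theta_{ak}\le3q^2\alpha/n\le1/(2n)$, which
proves the first assertion. Each option of a donor is drawn $(1+\alpha)/n$
times in expectation. So the expected number in the second assertion is
$\bigl(|N_0|(1+\alpha)+n-|N_0|-|H|\bigr)/n=1$.

For the third, fix $j\in H$ and $a\in N_0$, and let $p=p_{ja}$. Let
$V_{ja}$ and $V'_{ja}$ be the averages of $v_j(Q_{ak})$ and of
$v_a(B_{ak})$, respectively, over the indices $k$ for which $j$ likes
$Q_{ak}$. Over all indices both averages are one, so
\[
 V_{ja}-1\ge\frac{1-p}{qp},\qquad V'_{ja}-1\le\frac{1-p}p.
\]
The expected weighted sum of the nominal values equals
\[
 n+\frac1{|N_0|}\sum_{j\in H}\sum_{a\in N_0}
 \bigl(\omega_j(V_{ja}-1)-\omega_a(V'_{ja}-1)\bigr),
\]
and every summand is nonnegative because $\omega_j/q\ge q\ge\omega_a$.
\end{proof}

\subsection{Segments, Patterns, and Helpers}

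Let $\kappa$ be the constant of Lemma~\ref{lem:exchange} for $d=q^2+1$ and
$s=4q$. It is valid in lower dimensions as well. Set
\[
 \Delta=10qL^2,\qquad w=q\Delta,\qquad
 R=\kappa\,(2q^2w+2qD+\Delta)=O(L^4).
\]
A rank $g\le\ell_a$ is a \emph{breakpoint} of donor $a$ if $g=\ell_a$ or
$\lfloor q^2v_a(g)\rfloor>\lfloor q^2v_a(g+1)\rfloor$. She has at most
$q^2$ breakpoints. For $g\le\ell_a$, let $\beta_a(g)$ be her first
breakpoint that is at least $g$. If each large good $g\in B_{ak}$ is
replaced by a rank between $g$ and $\beta_a(g)$, she loses at most
$2q\cdot q^{-2}=2/q$.

\begin{claim}[Breakpoints are shared or rare]\label{cl:group}
There are a set $U\subseteq N_0$ with $|U|\ge n/L^{O(1)}$ and a set $Z$ of
ranks such that, for $b=\lceil20qRn/|U|\rceil$, each rank in $Z$ is a
breakpoint of all members of $U$, and each other rank is a breakpoint of at
most $|U|/(8q^2b)$ members of $U$.
\end{claim}
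\begin{proof}
Begin with $U=N_0$ and $Z=\varnothing$. While a rank outside $Z$ violates
the condition, add it to $Z$, restrict $U$ to the agents having this
breakpoint, and recompute $b$. There are at most $q^2$ steps. Initially
$n/|U|\le q$, and one step raises this ratio to at most
$O(R)\,(n/|U|)^2$.
\end{proof}

Write $Z=\{z_1<\cdots<z_t\}$, where $0\le t\le q^2$, and put $z_0=0$ and
$z_{t+1}=m$. The \emph{segments} are $I_j=(z_{j-1},z_j]$ for $j\in[t+1]$.
Let $\ell'=\max\{z_t,\ell^*\}\le qn$. Every $a\in U$ has
$\ell_a\ge\ell'$, and $\beta_a(g)$ lies in the same segment as $g$.

Let $F$ consist of the first $w$ ranks of every segment, and $F'$ of the
first $2b$ ranks of every segment, taking the whole segment if it is
shorter. Note that
\[
 w\le b\le L^{O(1)},\qquad |F|\le2q^2w,\qquad |F'|\le4q^2b.
\]
Define the \emph{level} and the \emph{pattern} of option $Q_{ik}$ by
\[
 h_{ik}=\lfloor q\,v_i(B_{ik}\setminus[\ell_i])\rfloor,\qquad
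 \pi_{ik}=\bigl(|Q_{ik}\cap I_1|,\ldots,|Q_{ik}\cap I_t|,\,h_{ik}\bigr).
\]
Patterns lie in $\{0,\ldots,4q\}^{t+1}$, so there are $O(1)$ of them.
Also, $\sum_kh_{ik}\le q\sigma_i$.

By Claim~\ref{cl:group}, at least half of the members of $U$ have no
breakpoint in $F'\setminus Z$. Classify these agents $a$ by their set of
patterns $\{\pi_{ak}:k\in[n]\}$ and their total level
$\sum_kh_{ak}\le q^2D$. Let $G$ be a largest class, so that
$|G|\ge n/L^{O(1)}$. Its members are the \emph{helpers}, and $\Lambda$
denotes their common total level. The $n$ patterns of any helper sum to
\[
 u=(|I_1|,\ldots,|I_t|,\Lambda).
\]

\subsection{Provisional Requests}

An agent \emph{fails} if her drawn option meets $F$, or if she is ordinary
and her drawn option has positive level. Otherwise she \emph{succeeds}. An
agent who fails has an empty \emph{provisional request}. If $i$ succeeds
with option $Q$, her provisional request is
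\begin{itemize}
\item the set $Q$, if $i\in H$;
\item the multiset of \emph{postponed} ranks $\min\{g+b,\beta_i(g)\}$ for
$g\in Q\cap[\ell_i]$, if $i\in U$;
\item the set $Q\cap[\max\{\ell_i,z_t\}]$ otherwise.
\end{itemize}
In all three cases it is worth at least $\MMS_i-3/q$, and it has
$|Q\cap I_j|$ entries in $I_j$ for each $j\le t$. We say that she
\emph{holds} the pattern consisting of these counts and level zero.

Sample the draws by Lemma~\ref{lem:prefix} so as to control the following
quantities: the number of provisional entries up to $\min\{r,2qn\}$, for
every $r$; the number of failures; and, for each pattern, the number of
ordinary agents and the number of helpers who hold it. We may take
$J=4q+3$, so each quantity is always within $\Delta$ of its expectation.
By Claim~\ref{cl:draws}, the expected number of failures is at most
$|F|+\sum_{i\notin H}2q\sigma_i/n\le2q^2w+2qD$. Thus at most $R/\kappa$
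agents fail in any outcome.

\begin{claim}[Room in every segment]\label{cl:room}
Let $r\in I_j$ and $z=z_{j-1}$, where $j\in[t+1]$. In every outcome, the
number of provisional entries in $(z,r]$ is at most
\[
 (r-z)-(1-5/q)(r-\ell')^+-5qR\cdot\mathbf 1_{\{r\notin F'\cup Z\}}.
\]
\end{claim}
\begin{proof}
An entry in $(z,r]$ originates from a drawn good in $(z,r]\setminus F$.
If $r\in F$, there is no such entry, and the stated bound is nonnegative.

Suppose next that $r\notin F$ and $r\le2qn$. Put $c(g)=1$ for $g\le\ell'$
and $c(g)=4/q$ for $g>\ell'$. The expected number of entries originating
from $g$ is at most $c(g)$. Indeed, $g$ is drawn once in expectation, and
if $g>\ell'$ it is dropped by all candidates who are not donors. We have
\[
 \sum_{g\in(z,r]}c(g)=(r-z)-(1-4/q)(r-\ell')^+.
\]
The first $w$ goods of the segment contribute at least $4w/q=4\Delta$ to
this sum but produce no entries. This covers the sampling error, which is
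at most $2\Delta$.

If moreover $r\notin F'\cup Z$, then $(r-b,r]$ lies in the segment and
avoids $F\cup Z$. By Claim~\ref{cl:group}, at least half of the members of
$U$ have no breakpoint in this interval. Such an agent either drops a drawn
good of the interval or postpones it beyond $r$. She is a donor, so this
saving was not counted in $c(g)$. The bound on the expectation thus falls
by a further
\[
 \frac{|U|}2\cdot\frac b{2n}\ge5qR.
\]
This proves the claim for $r\le2qn$, even with $4/q$ in place of $5/q$.

Finally, let $r>2qn$. Rank $2qn$ lies in the last segment and outside
$F'\cup Z$, so the stronger bound applies to it. That bound only increases
when $2qn$ is replaced by $r$. Entries in $(2qn,r]$ belong to heavy agents,
and their number is at most $|H|\bigl(1+(r-2qn)/n\bigr)\le(r-\ell')/q$.
\end{proof}

Call a pattern \emph{common} if the expected number of helpers who hold it
is at least $2R+\Delta$. At least $2R$ helpers hold it in every outcome.

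\begin{claim}[A substitute for every agent]\label{cl:substitute}
Every agent likes some option $Q_{ak}$ of a helper $a$ such that
$Q_{ak}\cap F'=\varnothing$ and $\pi_{ak}$ is common.
\end{claim}
\begin{proof}
She likes at least $|G|n/(3q^2)$ options of helpers. At most $|G||F'|$
options of helpers meet $F'$. Each option is drawn by its owner with
probability at least $1/(2n)$. Hence at most $2nR$ options of helpers make
their owner fail, and $O(nR)$ make her hold a pattern that is not common.
All three counts are $o(|G|n)$.
\end{proof}

\subsection{Serving the Remaining Agents}

Fix an outcome. Let $x$ be the multiset of patterns held by the successful
agents, and let $y$ be the multiset of the $n$ patterns of one helper. By
Claim~\ref{cl:room}, the sum of $x$ is at most $u$.
Lemma~\ref{lem:exchange} provides at most $R$ deletions and at most $R$
additions that produce $n$ patterns with sum at most $u$. For each
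deletion, cancel the request of an agent who holds that pattern, choosing
an ordinary agent whenever one remains. Call an agent \emph{unserved} if
she failed or her request was canceled. There are exactly as many unserved
agents as added patterns.

Pair the unserved agents with the added patterns, and process the pairs
$(i,\pi)$ one at a time. Agent $i$ requests her substitute from
Claim~\ref{cl:substitute}. Choose a helper $a$ who holds the pattern of
this substitute and still has her provisional request. One exists, since at
least $2R$ helpers held the pattern, at most $R$ were canceled, and fewer
than $R$ were chosen earlier. All helpers have the same set of patterns,
so $\pi=\pi_{ak}$ for some $k$. Replace the request of $a$ by the entries
$\beta_a(g)$ for $g\in B_{ak}\cap[\ell_a]$, together with the request $S_a$
given by
\[
 S_a(r)=\bigl\lfloor f_a(r-\ell_a)^+\bigr\rfloor,\qquad
 f_a=\Bigl(1-\frac6q\Bigr)\frac{h_{ak}}\Lambda,
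\]
where $f_a=0$ if $\Lambda=0$. All other agents keep their provisional
requests.

\begin{claim}[Feasibility]
The final requests are feasible.
\end{claim}
\begin{proof}
It suffices to show that for $r\in I_j$ and $z=z_{j-1}$, at most $r-z$
entries lie in $(z,r]$. In each of $I_1,\ldots,I_t$, a substitute has as
many entries as the request that the chosen helper gave up, and her new
request has the number prescribed by the added pattern. For $r\in Z$, the
bound therefore holds because the resulting patterns sum to at most $u$.

Let $r\notin Z$. The added patterns have total level at most $\Lambda$, so
the requests $S_a$ have at most $(1-6/q)(r-\ell')^+$ entries in $(z,r]$. If
$r\in F'$, there are no other new entries in $(z,r]$: substitutes avoid
$F'$, and helpers have no breakpoints in $F'\setminus Z$. If $r\notin F'$,
each processed pair contributes at most $2q+1+(r-\ell')^+/n$ entries from
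the substitute and at most $2q$ breakpoints. Over all pairs, this is at
most $5qR+(r-\ell')^+/q$. In both cases Claim~\ref{cl:room} gives the
bound.
\end{proof}

\begin{claim}[Individual values]
The final request of every agent $i$ is worth at least $\MMS_i-16/q$ to
her.
\end{claim}
\begin{proof}
This holds for the provisional requests that were kept, and for substitutes
because $\MMS_i\le1$. Consider a chosen helper $a$ and her index $k$.
By~\eqref{eq:parts}, and since $\sigma_a\ge\Lambda/q$ and $h_{ak}\le2q$,
\[
 v_a(S_a)\ge f_a\sigma_a-v_a(\ell_a+1)\ge\frac{h_{ak}-13}q
 \ge v_a(B_{ak}\setminus[\ell_a])-\frac{14}q.
\]
She loses at most another $2/q$ on the large goods of $B_{ak}$.
\end{proof}

\begin{claim}[Heavy agents are rarely disturbed]\label{cl:heavy}
Each heavy agent is unserved with probability $O(R/n)$.
\end{claim}
\begin{proof}
Call a pattern \emph{rare} if the expected number of ordinary agents who
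hold it is less than $R+\Delta$. Any other pattern is always held by at
least $R$ ordinary agents, so no heavy agent who holds it is canceled.

Suppose that a heavy agent draws $Q_{ak}$. If $a$ would succeed with this
option, the heavy agent succeeds and holds the pattern that $a$ would hold.
She can thus be unserved only if $Q_{ak}$ makes $a$ fail or hold a rare
pattern. Donors draw each of their options with probability at least
$1/(2n)$, so there are $O(nR)$ such options. The heavy agent draws each of
them with probability at most $3q^2/(|N_0|n)=O(n^{-2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weighted}]
By Claim~\ref{cl:draws}, it remains to show that the expected weighted loss
of the final requests, relative to the nominal values, is $O(R)$. There are
four sources of loss.
\begin{enumerate}
\item Ordinary agents give up the small goods of their bundles. The
expected weighted loss is at most
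$6q^3\sum_{i\notin H}2\sigma_i/n\le12q^3D$.
\item By postponing, a member $a$ of $U$ loses at most
$\frac2n\sum_g(v_a(g)-v_a(g+b))\le2b/n$ in expectation. The weighted total
is at most $2q|U|b/n=O(R)$.
\item At most $2R$ ordinary agents are unserved or are chosen helpers. Each
has weighted nominal value at most $12q^3$.
\item A heavy agent $j$ loses only when she is unserved, and then her
weighted loss is at most $3q\omega_j$. By Claim~\ref{cl:heavy}, the
expected total is $O(R)$.\qedhere
\end{enumerate}
\end{proof}

\section{From Weighted Value to Randomized Allocations}\label{sec:bobw}

\subsection{Normalized Instances}

\begin{proposition}\label{prop:normalized}
There are $n_0$ and $C_0\ge1$, depending only on $q$, such that every
normalized instance with $n\ge n_0$ agents has a distribution over
$(1-34/q)$-MMS allocations with $\E[v_i(A_i)]\ge1-C_0\log^4n/n$ for
every $i$.
\end{proposition}
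\begin{proof}
Order the instance and assume $m\ge n^4$. The goods of
$T=M\setminus[n^4]$ are each worth at most $n^{-3}$. Deal $T$ into $n^2$
packs, and treat each pack as a single good. Its value for $i$ is within
$n^{-3}$ of $v_i(T)/n^2$, so the new instance is normalized. In an MMS
partition of an agent with $v_i(T)>0$, replace each part of $T$ of value
$f\,v_i(T)$ by $\lfloor fn^2\rfloor$ packs. Every bundle loses at most
$2/n\le1/q$, so no MMS falls by more than $1/q$. Order the new instance.

Let $\mathcal A$ be the finite set of allocations of the new instance that
satisfy the first inequality of Proposition~\ref{prop:weighted}. That
proposition says that, for every distribution over the agents, some member
of $\mathcal A$ gives average value at least $1-O(L^4/n)$. By the minimax
theorem, some distribution over $\mathcal A$ gives every agent this much in
expectation. In each of its outcomes, an agent is at most $17/q$ below her
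original MMS, which is at least $1/2$ by Lemma~\ref{lem:balanced}.
\end{proof}

\subsection{Proof of the Main Result}

We dispose of very valuable goods by raffles. Shares are computed as though
$\lambda$ additional agents were present, which keeps the loss small even
if few agents reach the final stage.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=\lceil34/\varepsilon\rceil$, $\lambda=\lceil2C_0\log^4n\rceil$, and
$k_0=q\lambda$. For large $n$ we have $n_0\le k_0<n$. Order the instance
and assume $m\ge n$. For $k\in[n]$, define
\[
 g_k=n-k+1,\qquad M_k=\{g_k,\ldots,m\},\qquad
 P_i(k)=\frac{v_i(M_k)}k,\qquad T_i(k)=\frac{v_i(M_k)}{k+\lambda}.
\]

\paragraph{The raffles.}
When $k$ agents remain, the remaining goods are $M_k$. If $k>k_0$ and some
remaining agent has $v_i(g_k)>T_i(k)$, give $g_k$ to a uniformly random
such agent, remove her, and repeat. Otherwise stop.

Removing one agent and one good does not lower the MMS of the others, since
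each of them can discard the bundle containing that good. A winner
therefore receives more than
$T_i(k)\ge(1-1/q)P_i(k)\ge(1-1/q)\MMS_i$.

Let $Y_i$ equal $T_i(k)$ while $i$ remains, and the value of her good once
she has won. We have
\[
 T_i(k)=\frac1{k+\lambda}v_i(g_k)
 +\Bigl(1-\frac1{k+\lambda}\Bigr)T_i(k-1).
\]
If $v_i(g_k)\le T_i(k)$, then $T_i(k-1)\ge T_i(k)$. Otherwise
$v_i(g_k)>T_i(k-1)$, and she wins with probability at least $1/k$. In both
cases a raffle does not decrease $Y_i$ in expectation. Hence
$\E[Y_i]\ge T_i(n)$ when the raffles stop.

\paragraph{The final stage.}
Suppose that they stop with $k$ agents. Call a remaining agent
\emph{exceptional} if $v_i(g_k)>P_i(k)$, which requires $k=k_0$. We
normalize the remaining instance as follows. If $i$ is not exceptional and
$P_i(k)>0$, divide her values by $P_i(k)$. If $i$ is exceptional and her
current MMS is $\mu>0$, then
$\sum_{g\in M_k}\min\{v_i(g),\mu\}\ge k\mu$. By continuity, there is
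$\tau\ge\mu$ with $\sum_{g\in M_k}\min\{v_i(g),\tau\}=k\tau$. Cap her values
at $\tau$, which preserves her MMS, and divide them by $\tau$. Every other
agent has MMS zero, and we give her any normalized valuation.

Apply Proposition~\ref{prop:normalized}. Every remaining agent always
receives at least $(1-\varepsilon)\MMS_i$. If she is not exceptional, her
conditional expected value is at least
$(1-\lambda/(2k))P_i(k)\ge T_i(k)=Y_i$, because $\lambda\le k$.

\paragraph{Exceptional agents.}
If $v_i(g_k)>P_i(k)$ for some $k<n$, then
$v_i(g_{k+1})>P_i(k+1)>P_i(k)$, since $P_i(k+1)$ is a strict convex
combination of $v_i(g_{k+1})\ge v_i(g_k)$ and $P_i(k)$. An exceptional
agent has therefore entered and lost all $n-k_0$ raffles, and has
$Y_i\le P_i(k_0)\le P_i(n)$. For a given agent, this happens with
probability at most $\prod_{k=k_0+1}^n(1-1/k)=k_0/n$. Consequently,
\[
 \E[v_i(A_i)]\ge T_i(n)-\frac{k_0}nP_i(n)
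 \ge\Bigl(1-\frac{(q+1)\lambda}n\Bigr)\frac{v_i(M)}n.\qedhere
\]
\end{proof}

\section{Hardness}\label{sec:hard}

\subsection{An Instance with Five Types of Goods}

Let $n\ge3$ and $k=\lfloor n/3\rfloor\ge n/5$. Agents $1,\ldots,n-1$ have
valuation $v$, and agent $n$ has valuation $v'$. The $3n$ goods are as
follows.
\begin{center}
\begin{tabular}{@{}lccccc@{}}
\toprule
Type & $-2$ & $-1$ & $0$ & $1$ & $2$\\
\midrule
Number of goods & $k$ & $2k$ & $3n-6k$ & $2k$ & $k$\\
Value under $v$ & $15$ & $16$ & $22$ & $24$ & $31$\\
Value under $v'$ & $12$ & $16$ & $23$ & $24$ & $28$\\
\bottomrule
\end{tabular}
\end{center}
Exactly five triples of types have sum zero. The next table gives their
values and their multiplicities in two partitions of the goods.
\begin{center}
\begin{tabular}{@{}lccccc@{}}
\toprule
Triple & $(-1,-1,2)$ & $(-2,1,1)$ & $(0,0,0)$ & $(-1,0,1)$ & $(-2,0,2)$\\
\midrule
Value under $v$ & $63$ & $63$ & $66$ & $62$ & $68$\\
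Value under $v'$ & $60$ & $60$ & $69$ & $63$ & $63$\\
Partition for $v$ & $k$ & $k$ & $n-2k$ & $0$ & $0$\\
Partition for $v'$ & $0$ & $0$ & $n-3k$ & $2k$ & $k$\\
\bottomrule
\end{tabular}
\end{center}
Every agent thus has MMS at least $63$.

\begin{claim}[The last agent's bundle is forced]\label{cl:forced}
If $\rho>62/63$, then every $\rho$-MMS allocation gives agent $n$ exactly
three goods, all of type $0$. In particular, $v(A_n)=66$.
\end{claim}
\begin{proof}
Values are integers, so every agent receives at least $63$. Two goods are
worth at most $62$, so every agent receives exactly three goods.

Under either valuation, a good of type $s$ is worth at most $23+4s$, and
exactly $20+4s$ when $s$ is odd. A triple whose types sum to $-1$ contains
an odd type and is worth at most $62$. A triple whose types sum to $-2$ or
less is worth at most $61$. So every bundle has nonnegative type sum. The
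types of all the goods sum to zero, and hence every bundle is one of the
five triples above.

The number of goods of type $-1$ is even, so the triple $(-1,0,1)$ occurs
an even number of times. Only agent $n$ accepts it, so it does not occur.
The goods of types $\pm1$ therefore lie in $k$ triples $(-1,-1,2)$ and $k$
triples $(-2,1,1)$, which also exhaust the goods of types $\pm2$. Agent $n$
accepts neither of these triples.
\end{proof}

\subsection{Consequences for Lotteries and Mechanisms}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $P=v(M)/n=66-6k/n$, so that $P\le\frac{54}{55}\cdot66$. By
Claim~\ref{cl:forced}, in a $\rho$-MMS allocation the average value of
agents $1,\ldots,n-1$ is at most
\[
 \frac{nP-66}{n-1}=P-\frac{6k}{n(n-1)}\le P-\frac6{5n}
 \le\Bigl(1-\frac1{55n}\Bigr)P.
\]
Under any distribution over such allocations, one of these agents has
expected value at most this bound. This proves~(a). She values $A_n$ at
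$66$, which proves~(c).

Ex-ante proportionality for agents $1,\ldots,n-1$ forces
$\E[v(A_n)]\le P$. By Claim~\ref{cl:forced}, the outcome is then
$\rho$-MMS with probability at most $P/66$, which proves~(b).

Finally, suppose that all $n$ agents have valuation $v$ and report it. Some
agent has expected value at most $P$. If she reports $v'$ instead,
Claim~\ref{cl:forced} guarantees her true value $66$.
\end{proof}

\section{Discussion}

\subsection{Chores}\label{sec:chores}

For chores, agents have nonnegative additive costs $c_i$ and all items must
be assigned. The share $\MMS_i$ is the least possible cost of the costliest
bundle in a partition into $n$ bundles.

\begin{corollary}
For every $0<\varepsilon\le1/2$ and all sufficiently large $n$, every chore
instance has a randomized allocation satisfying, for every $i$,
\[
 \E[c_i(A_i)]\le\frac{c_i(M)}n
 +O_\varepsilon\Bigl(\frac{\log^4n}n\Bigr)\MMS_i,
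 \qquad c_i(A_i)\le(1+\varepsilon)\MMS_i\quad\text{in every outcome}.
\]
\end{corollary}
\begin{proof}
An agent with MMS zero can take everything, so scale to $\MMS_i=1$ for all
$i$. The ordering reduction also applies to chores~\cite{bk}. Let
$q=\lceil4/\varepsilon\rceil$. Keep the $q^3n$ costliest chores, padding
with zeros if needed, and deal the set $T$ of the others into $qn$ packs.
Each pack costs at most $c_i(T)/(qn)+q^{-3}$.

Modify an MMS partition of agent $i$ as follows. If $c_i(T)<n/q$, replace
$T$ by $q$ packs in every bundle. Otherwise, a bundle carrying a fraction
$f\le q/n$ of the cost of $T$ takes at most $\lceil fqn\rceil\le q^2$ packs
instead, which suffices to place all packs. Then spread the kept chores of
cost at most $q^{-4}$ evenly, with at most $q^3$ per bundle. Every bundle
now costs at most $1+3/q$ and has at most $s=3q^4$ items. Add items of cost
zero to reach $sn$ items in total, so that every agent has such a partition
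with exactly $s$ items in each bundle.

Regard the items as goods of value $3-c_i(g)$, and apply
Theorem~\ref{thm:main} with error $1/(3sq)$. Every agent receives value at
least $3s-1-4/q>3(s-1)$. So each receives at least $s$ items, and hence
exactly $s$. Her cost equals $3s$ minus her value, which gives both bounds.
\end{proof}

\subsection{Efficiency and Other Valuations}

Replacing each outcome by a Pareto improvement preserves both guarantees of
Theorem~\ref{thm:main}, so all outcomes can be taken to be Pareto optimal.
By the argument in~\cite[Section~6.3]{eg}, the theorem also holds for
valuations $\phi_i(a_i(S))$, where $a_i$ is additive and $\phi_i$ is
nondecreasing and concave with $\phi_i(0)=0$. Indeed, the MMS is the image
under $\phi_i$ of the additive MMS, and
$\phi_i(\theta x)\ge\theta\phi_i(x)$ for $\theta\in[0,1]$. This covers
budget-additive valuations.

\subsection{Limitations and Open Questions}

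Our threshold $n_\varepsilon$ grows very quickly, mainly because of
Claim~\ref{cl:group} and the choice of the helpers. It would be interesting
to combine our ex-ante guarantee with the best deterministic rate of
convergence. A factor of $\log^4n$ separates Theorems~\ref{thm:main}
and~\ref{thm:hard}, and we do not know whether a loss of
$O_\varepsilon(1/n)$ suffices. Finally, we have shown that the best
fraction of the MMS compatible with exact ex-ante proportionality stays
bounded away from one, but we have not determined it.

\end{document}
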